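\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\mean}[1]{\overline{#1}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\div}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}{Definition}[section]
\newtheorem{assump}{Assumption}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Well-posedness and non-uniqueness for a Cahn--Hilliard tumour model with general potentials}
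\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a Cahn--Hilliard system for tumour growth with chemotaxis and active transport, for which Garcke and Lam proved well-posedness when the potential grows quadratically and the coupling is weak. We remove both restrictions. Global weak solutions exist for every real-valued potential that is convex up to a quadratic perturbation. For singular potentials they exist until one pure phase fills the domain. For constant nutrient diffusivity we prove uniqueness, also for the logarithmic and double obstacle potentials, if the mobility is constant and $d\le4$, or if it is smooth and $d\le2$. The last restriction is sharp: in three dimensions we construct a smooth mobility, uniformly close to a constant, and bounded initial data of finite energy from which two weak solutions emanate. This includes the classical Cahn--Hilliard equation with non-degenerate mobility.
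\end{abstract}

\section{Introduction}

The subject of this paper is the following model for a tumour that feeds on a nutrient, derived in \cite{GLSS}:
\begin{subequations}\label{model}
\begin{alignat}{2}
\pd_t\vp&=\div(m(\vp)\nabla\mu)+(\lambda_p\sigma-\lambda_a)h(\vp)&&\quad\text{in }\Omega\times(0,T),\label{model:a}\\
\mu&=A\Psi'(\vp)-B\Delta\vp-\chi\sigma&&\quad\text{in }\Omega\times(0,T),\\
\kappa\pd_t\sigma&=\div(D(\vp)(\nabla\sigma-\eta\nabla\vp))-\lambda_c\sigma h(\vp)&&\quad\text{in }\Omega\times(0,T),\\
0&=\nabla\vp\cdot\nu=\nabla\mu\cdot\nu&&\quad\text{on }\Gamma\times(0,T),\\
D(\vp)\nabla\sigma\cdot\nu&=K(\sigma_\infty-\sigma)&&\quad\text{on }\Gamma\times(0,T).
\end{alignat}
\end{subequations}
The tissue occupies a bounded domain $\Omega\subset\R^d$ with boundary $\Gamma$ and outer normal $\nu$. The order parameter $\vp$ distinguishes tumour ($\vp=1$) from healthy tissue ($\vp=-1$), $\mu$ is its chemical potential, and $\sigma$ is the nutrient concentration. Proliferation, apoptosis and consumption occur at rates $\lambda_p$, $\lambda_a$ and $\lambda_c$, and $h$ confines them to the tumour. The constants $\chi$ and $\eta$ measure chemotaxis and active transport, and $\kappa=0$ describes a quasi-static nutrient. The usual choices for $\Psi$ are the quartic potential $\frac14(1-s^2)^2$, and the logarithmic and double obstacle potentials, which are infinite outside $[-1,1]$.

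Garcke and Lam \cite{GL} proved existence for $\kappa=1$ under the assumptions
\begin{equation}\label{old}
\Psi'\text{ is globally Lipschitz},\qquad \Psi(s)\ge\max(0,R_1s^2-R_2),\qquad AR_1>2\chi\eta,
\end{equation}
and uniqueness for constant $m$ and $D$ and $d\le4$. (In their notation $\chi=\chi_\vp$, $\eta=\chi_\vp/\chi_\sigma$ and $D=\chi_\sigma n$.) They treated $\kappa=0$ separately, without the last condition. None of the three usual potentials satisfies \eqref{old}. The reason for the growth condition is that the energy identity contains the term
\begin{equation}\label{bad}
\int_\Omega(\lambda_p\sigma-\lambda_a)h(\vp)\mu,
\end{equation}
while the dissipation controls only $\nabla\mu$. There are three obstacles to a general theory.
\begin{enumerate}
\item To estimate \eqref{bad} one needs bounds on $\sigma$ and on the mean of $\vp$ in advance. We obtain them from an entropy estimate that closes by itself and does not depend on the convex part of $\Psi$.
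\item Two solutions may have different masses, which spoils the usual monotonicity argument for uniqueness. We subtract the difference of the masses only where one of the solutions is away from the pure phases.
\item For non-constant $m$ the equation is quasilinear, and the $H^1$-norm is supercritical for $d\ge3$. We show that this obstacle cannot be overcome, because uniqueness fails.
\end{enumerate}

Let us compare with the work that followed \cite{GL}. Quadratic growth is retained in the numerical analysis \cite{GT}. More general potentials have been reached by changing the problem: through a Dirichlet condition for $\mu$ \cite{GLD,CGSS}, by omitting active transport so that $\sigma$ is bounded \cite{GLR,EL}, through sources with a dissipative structure \cite{GY}, or through sources that are bounded perturbations of a linear damping and keep the mean of $\vp$ away from $\pm1$ \cite{He,RSS,GHW}. For singular potentials, the uniqueness results in \cite{RSS,GHW} require additional regularity or a source that is affine in $\vp$.

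For the Cahn--Hilliard equation with non-degenerate variable mobility, Barrett and Blowey \cite{BB} proved uniqueness among sufficiently regular solutions; see also \cite{BEHL}. Conti, Galimberti, Gatti and Giorgini \cite{CGGG} proved uniqueness of weak solutions for $d=2$. To our knowledge the case $d=3$ has remained open.

Several of our tools are borrowed. The entropy goes back to \cite{BF,EG}, and has been used with source terms for degenerate mobilities, for instance in \cite{GLNS}. The bound on the mean of the chemical potential follows \cite{KNP}. For variable mobility in two dimensions we use the weighted dual norm and the elliptic estimates of \cite{BB,CGGG}. The idea of seeking non-uniqueness at scale-invariant data comes from \cite{JS}, and that of passing information from small to large scales from \cite{Pal,CP}. These last three papers concern the Navier--Stokes equations or a dyadic model of them, and our amplification mechanism is different.

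Section \ref{sec:main} contains the assumptions and results. The a priori estimates are derived in Section \ref{sec:est} and used in Section \ref{sec:ex} to prove existence. Section \ref{sec:dep} treats continuous dependence, and Section \ref{sec:non} the counterexample. In Section \ref{sec:disc} we discuss the sharpness and the limitations of the results.

\section{Main results}\label{sec:main}

\paragraph{Notation and preliminaries.}
Function spaces are taken over $\Omega$ unless stated otherwise. We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and norm of $L^2$, $\norm{\cdot}_*$ for the norm of $(H^1)^*$, and $\mean f$ for the mean of $f$. On $\Omega$, differential operators include the no-flux condition: $\inner{\div F}{v}=-(F,\nabla v)$ for $v\in H^1$, and $\Delta=\div\nabla$. Recall that $\norm{\nabla f}+\norm f_{L^2(\Gamma)}$ is an equivalent norm on $H^1$. We shall use two known results.
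\begin{itemize}
\item[(R1)] \cite[Lemma 4.1]{RS} Let $E:L^2\to[0,\infty]$ be proper, convex and lower semicontinuous. Suppose $u,w\in L^2(0,T;H^1)$, $\pd_tu\in L^2(0,T;(H^1)^*)$ and $w(t)\in\pd E(u(t))$ a.e. Then $E(u)$ is absolutely continuous on $[0,T]$ with derivative $\inner{\pd_tu}{w}$. (Coercivity of $E$ can be arranged by adding $\norm{\cdot}^2$.)
\item[(R2)] \cite{dS} Let $L$ be a non-negative self-adjoint operator on a Hilbert space $H$, and let $\tau\le1$. The solution of $u'+Lu=f$, $u(0)=0$ satisfies $\norm{Lu}_{L^4(0,\tau;H)}\le C\norm f_{L^4(0,\tau;H)}$, with $C$ independent of $\tau$.
\end{itemize}

\begin{assump}\label{ass}\
\begin{itemize}
\item[(A1)] $\Omega\subset\R^d$ is a bounded Lipschitz domain, $T,A,B,K>0$ and $\lambda_p,\lambda_a,\lambda_c,\chi,\eta,\kappa\ge0$.
\item[(A2)] $m,D,h$ are bounded and continuous on $\R$, with $m\ge m_0>0$, $D\ge D_0>0$ and $h\ge0$.
\item[(A3)] $\Psi=\hb+\widehat\pi$, where $\widehat\pi\in C^1(\R)$ has a globally Lipschitz derivative $\pi$, and $\hb:\R\to[0,\infty]$ is convex and lower semicontinuous with $\hb(0)=0$. The interior $I$ of $\{\hb<\infty\}$ contains $0$. We write $\beta=\pd\hb$.
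\item[(A4)] $\vp_0\in H^1$, $\hb(\vp_0)\in L^1$, $\mean{\vp_0}\in I$, $\sigma_0\in L^2$ and $\sigma_\infty\in L^2(0,T;L^2(\Gamma))$.
\end{itemize}
\end{assump}

\begin{defn}\label{def}
A weak solution of \eqref{model} on $[0,T]$ is a quadruple $(\vp,\mu,\sigma,\xi)$ with
\[
\vp\in L^\infty(0,T;H^1),\quad \mu,\sigma\in L^2(0,T;H^1),\quad \vp,\kappa\sigma\in H^1(0,T;(H^1)^*),\quad \xi\in L^2(0,T;L^2),
\]
such that $\xi\in\beta(\vp)$ a.e., $\vp(0)=\vp_0$, $(\kappa\sigma)(0)=\kappa\sigma_0$, and, for all $v\in H^1$ and a.e.\ $t$,
\begin{subequations}\label{weak}
\begin{align}
\inner{\pd_t\vp}{v}&=-(m(\vp)\nabla\mu,\nabla v)+(S,v),\qquad S:=(\lambda_p\sigma-\lambda_a)h(\vp),\label{w1}\\
(\mu,v)&=(A\xi+A\pi(\vp)-\chi\sigma,v)+B(\nabla\vp,\nabla v),\label{w2}\\
\inner{\pd_t(\kappa\sigma)}{v}&=-(D(\vp)\nabla(\sigma-\eta\vp),\nabla v)-\lambda_c(\sigma h(\vp),v)+K\int_\Gamma(\sigma_\infty-\sigma)v.\label{w3}
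\end{align}
\end{subequations}
\end{defn}

\begin{thm}[Existence]\label{thm:ex}
Let $d\ge1$ and let Assumption \ref{ass} hold. Then at least one of the following is true.
\begin{itemize}
\item[(i)] There is a weak solution on $[0,T]$ with $\mean\vp(t)\in I$ for all $t\in[0,T]$.
\item[(ii)] There are $T_*\in(0,T]$ and a quadruple which is a weak solution on $[0,T']$ for all $T'<T_*$, such that $\mean\vp(t)\in I$ for $t<T_*$ and $\mean\vp(t)$ tends to a finite endpoint of $I$ as $t\uparrow T_*$.
\end{itemize}
In particular, (i) holds if $I=\R$. In that case every sequence of weak solutions with fixed data and $\kappa\to0$ has a subsequence that converges, weakly or weakly-$*$ in the spaces of Definition \ref{def}, to a weak solution with $\kappa=0$.
\end{thm}

There is no growth or coercivity condition on $\Psi$, and no relation between the constants. The potentials of \cite{GL} correspond to $\hb=0$. The last assertion is the quasi-static limit, which was left open in \cite{GL} for these boundary conditions. Alternative (ii) cannot be removed, see Section \ref{sec:disc}.

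The next assumption allows all three usual potentials.

\begin{assump}\label{ass2}
$D$ is constant, $h$ is Lipschitz, and $\beta$ is single-valued and locally Lipschitz on the open interval $I$. If $\kappa=0$, then $\sigma_\infty\in L^\infty(0,T;L^2(\Gamma))$.
\end{assump}

\begin{thm}[Continuous dependence and uniqueness]\label{thm:dep}
Let Assumptions \ref{ass} and \ref{ass2} hold, and suppose that either
\begin{itemize}
\item[(a)] $d\le4$ and $m$ is constant, or
\item[(b)] $d\le2$, $\Gamma$ is smooth, and $m\in C^2(\R)$ with $m'$ and $m''$ bounded.
\end{itemize}
Let $(\vp_i,\mu_i,\sigma_i,\xi_i)$, $i=1,2$, be weak solutions on $[0,T]$ with data $(\vp_{0,i},\sigma_{0,i},\sigma_{\infty,i})$, and let $\mean{\vp_1}(t)\in I$ for all $t\in[0,T]$. Then
\begin{align*}
&\sup_{[0,T]}\big(\norm{\vp_1-\vp_2}_*^2+\kappa\norm{\sigma_1-\sigma_2}^2\big)+\int_0^T\big(\norm{\vp_1-\vp_2}_{H^1}^2+\norm{\sigma_1-\sigma_2}_{H^1}^2\big)\\
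&\qquad\le C\Big(\norm{\vp_{0,1}-\vp_{0,2}}_*^2+\kappa\norm{\sigma_{0,1}-\sigma_{0,2}}^2+\norm{\sigma_{\infty,1}-\sigma_{\infty,2}}_{L^2(0,T;L^2(\Gamma))}^2\Big),
\end{align*}
where $C$ depends on the second solution only through its norms in Definition \ref{def}. If the data agree, then so do the two quadruples.
\end{thm}

The order parameters and their initial values are compared in a weaker norm than in \cite{GL}. In return, the potential may be singular, and no separation from the pure phases is needed. Our last result shows that (b) does not extend to $d=3$.

\begin{thm}[Non-uniqueness in three dimensions]\label{thm:non}
Let $d=3$. Fix any domain, constants, $D$, $h$ and $\Psi$ as in Assumptions \ref{ass} and \ref{ass2}, and any $\sigma_0\in H^1$, $\sigma_\infty\in L^\infty(0,T;L^2(\Gamma))$, $s_0\in I$ and $\eps>0$. Then there exist
\begin{itemize}
\item a mobility $m\in C^\infty(\R)$ with $1\le m\le1+\eps$, equal to $1$ outside $[s_0-\eps,s_0+\eps]$,
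\item a function $\vp_0$, smooth except at one point, with $\norm{\vp_0-s_0}_{H^1}+\norm{\vp_0-s_0}_{L^\infty}\le\eps$,
\end{itemize}
and two weak solutions with these data on some interval $[0,T_0]$, such that $|\vp_i-s_0|\le\eps$ for $i=1,2$, and $\vp_1\not\equiv\vp_2$ on $\Omega\times(0,\tau)$ for every $\tau\in(0,T_0]$. If $I=\R$, both solutions extend to $[0,T]$.
\end{thm}

With $\chi=\lambda_p=\lambda_a=0$ this is a statement about the unforced equation
\[
\pd_t\vp=\div\big(m(\vp)\nabla(A\Psi'(\vp)-B\Delta\vp)\big).
\]
Both solutions satisfy the energy equality, by (R1), so that equality does not select one of them.

\section{Useful estimates}\label{sec:est}

Throughout this section $(\vp,\mu,\sigma,\xi)$ is any weak solution on $[0,T]$. By \eqref{w2}, $\Delta\vp\in L^2(0,T;L^2)$ and
\[
w:=A\xi-B\Delta\vp=\mu+\chi\sigma-A\pi(\vp)\in L^2(0,T;H^1).
\]
By Jensen's inequality the Neumann heat semigroup does not increase $\int_\Omega\hb(\vp)$. Hence $(\xi,e^{s\Delta}\vp-\vp)\le0$, and on dividing by $s\downarrow0$ we find $(\xi,\Delta\vp)\le0$. Therefore
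\begin{equation}\label{Lap}
B\norm{\Delta\vp}^2\le(\nabla w,\nabla\vp)\quad\text{for a.e. }t.
\end{equation}

\begin{lemma}\label{lem:ent}
There is a constant $C_1$, independent of $\hb$ and of the solution, and uniform for $\kappa,\chi,\eta$ in bounded sets, such that
\[
\sup_{[0,T]}\big(\norm\vp^2+\kappa\norm\sigma^2\big)+\int_0^T\big(\norm{\Delta\vp}^2+\norm\vp_{H^1}^2+\norm\sigma_{H^1}^2+|\pd_t\mean\vp|^2\big)\le C_1.
\]
\end{lemma}

\begin{proof}
Define $G$ by $G''=1/m$ and $G(0)=G'(0)=0$. Then $G(s)$ is comparable to $s^2$ and $G'$ is Lipschitz. We test \eqref{w1} with $G'(\vp)$ and use (R1) to obtain
\[
\ddt\int_\Omega G(\vp)+(\nabla\mu,\nabla\vp)=(S,G'(\vp)).
\]
Inserting $\mu=w-\chi\sigma+A\pi(\vp)$, and using \eqref{Lap} and $|S|\le C(1+|\sigma|)$, we get
\begin{equation}\label{e1}
\ddt\int_\Omega G(\vp)+B\norm{\Delta\vp}^2\le C\big(1+\norm\vp_{H^1}^2+\norm\sigma_{H^1}^2\big).
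\end{equation}
Testing \eqref{w3} with $\sigma$ gives, for some $c_0>0$,
\begin{equation}\label{e2}
\ddt\frac\kappa2\norm\sigma^2+c_0\norm\sigma_{H^1}^2\le C\big(\norm{\nabla\vp}^2+\norm{\sigma_\infty}_{L^2(\Gamma)}^2\big).
\end{equation}
Adding a large multiple of \eqref{e2} to \eqref{e1} absorbs $\norm\sigma_{H^1}^2$. The remaining gradient term satisfies
\[
C\norm{\nabla\vp}^2\le C\norm\vp\norm{\Delta\vp}\le\tfrac B2\norm{\Delta\vp}^2+C'\norm\vp^2.
\]
Gronwall's inequality and $\pd_t\mean\vp=\mean S$ finish the proof.
\end{proof}

Let $E(\vp):=\int_\Omega\big(\frac B2|\nabla\vp|^2+A\hb(\vp)\big)$, with $E=\infty$ on $L^2\setminus H^1$.

\begin{lemma}\label{lem:en}
Suppose that $\hb(\mean\vp(t)\pm\delta)\le N$ on $[0,T]$ for some $\delta,N>0$. Then all the norms in Definition \ref{def} are bounded by a constant that depends on $\hb$ and on the solution only through $\delta$, $N$ and an upper bound for $E(\vp_0)$. It is uniform for $\kappa,\chi,\eta$ in bounded sets.
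\end{lemma}

\begin{proof}
The inequality $\xi(s-\vp)\le\hb(s)$ with $s=\mean\vp\pm\delta$ gives $\delta|\xi|\le\xi(\vp-\mean\vp)+N$. By Lemma \ref{lem:ent} and Poincar\'e's inequality,
\[
A(\xi,\vp-\mean\vp)\le(w,\vp-\mean\vp)=(w-\mean w,\vp)\le C\norm{\nabla w}.
\]
Since $\mean w=A\mean\xi$, it follows that $\norm w_{H^1}\le C(1+\norm{\nabla w})$. We have $w\in\pd E(\vp)$, so (R1) and \eqref{w1} yield
\begin{align*}
\ddt E(\vp)+\int_\Omega m(\vp)|\nabla w|^2&=\big(m(\vp)\nabla(\chi\sigma-A\pi(\vp)),\nabla w\big)+(S,w)\\
&\le\frac{m_0}2\norm{\nabla w}^2+C\big(1+\norm\vp_{H^1}^2+\norm\sigma_{H^1}^2\big).
\end{align*}
Lemma \ref{lem:ent} controls the integral of the last term. This bounds $\vp$ in $L^\infty(0,T;H^1)$, and $w$ and $\mu$ in $L^2(0,T;H^1)$. The remaining bounds follow from $A\xi=w+B\Delta\vp$, \eqref{w1} and \eqref{w3}.
\end{proof}

\section{Global weak solutions}\label{sec:ex}

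\subsection{Approximation}
We start from \cite[Theorem 2.1]{GL}. After division of the nutrient equation by $\kappa$, it states that a weak solution on $[0,T]$ exists if Assumption \ref{ass} and \eqref{old} hold and $\kappa,\chi,\eta>0$.

For $\eps\in(0,1)$ we replace $\kappa,\chi,\eta$ by $\kappa+\eps,\chi+\eps,\eta+\eps$, and $\hb$ by
\[
\hb_\eps(s):=\min_{s'\in\R}\Big(\hb(s')+\frac{|s-s'|^2}{2\eps}\Big)+\Lambda\big(|s|-\eps^{-1}\big)_+^2.
\]
This function is convex and has a Lipschitz derivative. Choose $L$ with $\widehat\pi(s)\ge-L(1+s^2)$, and then $\Lambda$ with $A(\Lambda/2-L)>2(\chi+1)(\eta+1)$. Since $(|s|-\eps^{-1})_+^2\ge s^2/2-\eps^{-2}$, the potential $\hb_\eps+\widehat\pi$ satisfies \eqref{old} after the addition of a constant. We thus obtain weak solutions $(\vp_\eps,\mu_\eps,\sigma_\eps,\xi_\eps)$ of the modified problems on $[0,T]$. Their initial energies are bounded, because $\hb_\eps(s)\le\hb(s)+\Lambda s^2$.

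\subsection{Passing to the limit}
By Lemma \ref{lem:ent}, $\mean{\vp_\eps}$ is bounded in $H^1(0,T)$. A subsequence converges uniformly to a continuous function $M$ with $M(0)\in I$. Let $T'=T$ if $M([0,T])\subset I$. Otherwise let $T_*$ be the first time at which $M\in\pd I$, and take any $T'<T_*$.

Choose $\delta>0$ such that the closed $2\delta$-neighbourhood of $M([0,T'])$ lies in $I$. On this compact set $\hb_\eps\le\hb\le N$ for some $N$ and all small $\eps$. Hence Lemma \ref{lem:en} applies on $[0,T']$, uniformly in $\eps$. Along a subsequence the solutions converge weakly or weakly-$*$ in the spaces of Definition \ref{def}. By the Aubin--Lions--Simon lemma we may also assume that $\vp_\eps\to\vp$ in $C([0,T'];L^2)$ and almost everywhere.

The coefficients $m(\vp_\eps)$, $D(\vp_\eps)$ and $h(\vp_\eps)$ converge boundedly a.e., and $(\kappa+\eps)\sigma_\eps\rightharpoonup\kappa\sigma$ in $H^1(0,T';(H^1)^*)$. So \eqref{weak} and the initial conditions pass to the limit. The function $\xi_\eps$ differs from the Yosida approximation of $\beta$ at $\vp_\eps$ by at most $2\Lambda(|\vp_\eps|-\eps^{-1})_+$, which tends to $0$ in $L^2(0,T';L^2)$. Maximal monotone operators are strongly-weakly closed, and so $\xi\in\beta(\vp)$.

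This proves (i) in the first case. In the second case a diagonal argument with $T'\uparrow T_*$ gives (ii). Finally, if $I=\R$, then Lemmas \ref{lem:ent} and \ref{lem:en} hold on $[0,T]$ uniformly as $\kappa\to0$, and the same passage to the limit proves the last assertion of Theorem \ref{thm:ex}. \qed

\section{Continuous dependence}\label{sec:dep}

In the setting of Theorem \ref{thm:dep}, let $\vp,\mu,\sigma,\xi,S,\sigma_\infty$ denote the differences of the quantities belonging to the two solutions. We have $\sigma_1\in L^\infty(0,T;L^2)$; for $\kappa=0$ this follows from \eqref{e2}.

\begin{lemma}\label{lem:g}
There is $g\in C_c^\infty(I)$ with $0\le g\le1$ and $\min_{[0,T]}\int_\Omega g(\vp_1)>0$. Moreover, for all $c\in\R$ and $\zeta_i\in\beta(s_i)$,
\begin{equation}\label{mono}
(\zeta_1-\zeta_2)\big(s_1-s_2-cg(s_1)\big)\ge-Cc^2\big(1+|\zeta_1-\zeta_2|\big).
\end{equation}
\end{lemma}

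\begin{proof}
For every $t$, the function $\vp_1(t)\in H^1$ has values in $\overline I$ and mean in $I$. An $H^1$-function with at most two values is constant, so $\{\vp_1(t)\in I\}$ has positive measure. Take cut-off functions $g_n\uparrow1_I$. The relatively open sets $\{t:\int_\Omega g_n(\vp_1(t))>0\}$ increase and cover $[0,T]$, so one of them equals $[0,T]$. This defines $g$.

If $g(s_1)=0$ or $|s_1-s_2|>|c|$, the left-hand side of \eqref{mono} is non-negative. Otherwise it is at least $-|c||\zeta_1-\zeta_2|$. Let $\delta>0$ be such that the closed $\delta$-neighbourhood of $\operatorname{supp}g$ lies in $I$. For $|c|\le\delta$ the local Lipschitz bound gives $|\zeta_1-\zeta_2|\le C|c|$. For $|c|>\delta$ we use $|c|\le c^2/\delta$.
\end{proof}

We set
\[
c(t):=\frac{\int_\Omega\vp}{\int_\Omega g(\vp_1)},\qquad z:=\vp-cg(\vp_1).
\]
Then $\mean z=0$, and we let $y$ solve $-\div(m(\vp_1)\nabla y)=z$, $\mean y=0$. Define
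\begin{gather*}
Y:=(z,y)+c^2,\qquad Z:=\norm\vp_{H^1},\\
p:=1+\norm{\pd_t\vp_1}_*+\norm{\nabla\mu_2}+\norm\xi+\norm{\Delta\vp_1}^2.
\end{gather*}
By \eqref{Lap}, $p\in L^2(0,T)$. Since $g(\vp_1)$ is bounded in $H^1$, the quantity $Y$ is comparable to $\norm\vp_*^2$, and $\norm z_{H^1}\le CZ$. For $d\le4$ we have Stampacchia's bound $\norm y_{L^\infty}\le C\norm z_{L^3}$, and $H^1\subset L^3$ is compact. Ehrling's lemma therefore gives, for each $\eps>0$,
\begin{equation}\label{Ehr}
\norm z+\norm y_{L^\infty}+\norm{g'(\vp_1)y}_{H^1}\le\eps Z+C_\eps Y^{1/2}.
\end{equation}
From $c'\int_\Omega g(\vp_1)=\int_\Omega S-c\inner{\pd_t\vp_1}{g'(\vp_1)}$ and the bound on $\sigma_1$ we obtain
\begin{equation}\label{cprime}
\norm S_{L^1}+|c'|\le C\big(\norm\vp+\norm\sigma+p|c|\big).
\end{equation}

\paragraph{The mobility terms.}
We claim that
\begin{equation}\label{mob}
\norm{m'(\vp_1)|\nabla y|^2}_{H^1}+\norm{(m(\vp_1)-m(\vp_2))\nabla y}\le CY^{1/2}\big(Z+pY^{1/2}\big).
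\end{equation}
In case (a) the left-hand side vanishes. In case (b) write $\widetilde m=m(\vp_1)$. As $\norm{\vp_1}_{H^2}^2\le Cp$, we have $\norm{\nabla\widetilde m}_{L^4}^2+\norm{\nabla^2\widetilde m}\le Cp^{1/2}$. Elliptic regularity for
\[
-\widetilde m\Delta y=z+\nabla\widetilde m\cdot\nabla y
\]
gives successively $y\in W^{2,3/2}$, $W^{2,4}$ and $H^3$. Put $H=\norm{\nabla y}_{H^2}$. For $d\le2$ the Gagliardo--Nirenberg inequalities give
\begin{gather*}
\norm{\nabla y}_{L^\infty}+\norm{\nabla y}_{H^1}\le CY^{1/4}H^{1/2},\qquad \norm{\nabla^2y}_{L^4}\le CY^{1/8}H^{3/4},\\
\norm{\nabla y}_{L^4}\le CY^{3/8}H^{1/4},\qquad\norm\vp_{L^4}\le CY^{1/8}Z^{3/4}.
\end{gather*}
So the left-hand side of \eqref{mob} is at most $CY^{1/2}(Z+H)$. Differentiating the equation for $y$, we find
\[
H\le C\norm{\nabla\Delta y}\le C\big(Z+p^{1/4}Y^{1/8}H^{3/4}+p^{1/2}Y^{1/4}H^{1/2}\big).
\]
Young's inequality yields $H\le C(Z+pY^{1/2})$, and \eqref{mob} follows.

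\paragraph{The differential inequality.}
We have the identity
\begin{equation}\label{diff}
\frac12\ddt(z,y)=\inner{\pd_t\vp}{y}-c'(g(\vp_1),y)-\inner{\pd_t\vp_1}{cg'(\vp_1)y+\tfrac12m'(\vp_1)|\nabla y|^2}.
\end{equation}
To justify it, reflect $\vp_1,\vp_2$ at $t=0$ and $t=T$, and mollify them in time. For the mollified functions \eqref{diff} follows by direct differentiation. The estimates \eqref{Ehr} and \eqref{mob} do not use the evolution equations, and hold with $1+\norm{\Delta\vp_1}^2$ in place of $p$. Thus the test functions in \eqref{diff} stay bounded in $L^2(0,T;H^1)$. They converge in $L^1(0,T;L^1)$, and hence weakly in $L^2(0,T;H^1)$. The time derivatives converge strongly in $L^2(0,T;(H^1)^*)$, so the integrated identity passes to the limit.

By \eqref{w1} and the definition of $y$,
\[
\inner{\pd_t\vp}{y}=-(\mu,z)-\big((m(\vp_1)-m(\vp_2))\nabla\mu_2,\nabla y\big)+(S,y).
\]
By \eqref{w2} and \eqref{mono},
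\[
(\mu,z)\ge\frac B2\norm{\nabla\vp}^2-Cpc^2-C(\norm\vp+\norm\sigma)\norm z.
\]
We insert these relations into \eqref{diff}, add $cc'$, and use \eqref{Ehr}--\eqref{mob} together with $Z^2\le C(\norm{\nabla\vp}^2+c^2)$. For some $c_1>0$ and every $\eps>0$ we arrive at
\begin{equation}\label{Y}
Y'+c_1Z^2\le\eps\big(Z^2+\norm\sigma^2\big)+C_\eps p^2Y.
\end{equation}
Next we test the difference of the equations \eqref{w3} with $\sigma$. Since
\[
(\sigma_1h(\vp_1)-\sigma_2h(\vp_2),\sigma)\ge-C\norm{\sigma_1}\norm\vp_{L^4}\norm\sigma_{L^4}
\]
and $H^1\subset L^4$, there is $c_2>0$ with
\begin{equation}\label{sig}
\ddt\kappa\norm\sigma^2+c_2\norm\sigma_{H^1}^2\le C\big(Z^2+\norm{\sigma_\infty}_{L^2(\Gamma)}^2\big).
\end{equation}
Add a small multiple of \eqref{sig} to \eqref{Y}, and then choose $\eps$ small. Gronwall's inequality gives the estimate of Theorem \ref{thm:dep}.

If the data agree, then $\vp=\sigma=0$. By \eqref{w1} and \eqref{w2}, $\mu=A\xi$ is then constant in space. It vanishes on $\{\vp_1(t)\in I\}$, which has positive measure, so $\mu=\xi=0$. \qed

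\section{Non-uniqueness in three dimensions}\label{sec:non}

We first describe the idea. We construct a bounded, discretely self-similar solution $P$ of $\pd_tP+\Delta^2P=0$ with a sequence of very flat local maxima of height $1$ that accumulate at $(x,t)=(0,0)$. At these maxima $\nabla\Delta P\ne0$. The mobility is slightly raised on a short interval just above $1$. A perturbation of size $a$ that lifts one maximum into this interval creates an extra flux. Because the maximum is flat, this flux lifts the next maximum by the same amount. As there is no first maximum, it is consistent that all of them are lifted, and also that none is.

We write $X=(x,t)$, $\HH=\R^3\times[0,\infty)$, $\rho(X)=|x|+|t|^{1/4}$ and $\delta_rX=(rx,r^4t)$. The symbols $\nabla$ and $\Delta$ refer to $x$. Note that $\rho^{-s}$ is locally integrable on $\R^4$ for $s<7$. Let $k(\cdot,t)$ have Fourier transform $e^{-t|\omega|^4}$ for $t>0$, and let $k=0$ for $t\le0$. Since $k(x,t)=t^{-3/4}k(t^{-1/4}x,1)$ and $k(\cdot,1)$ is a radial Schwartz function,
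\begin{equation}\label{ker}
|\nabla^ik|\le C_i|t|\rho^{-7-i}\le C_i\rho^{-3-i}\quad(i\ge0),\qquad|\pd_1k|\le C|x_1|\rho^{-5}.
\end{equation}

\subsection{A self-similar profile}

Let $\mathcal D=C_c^\infty(\R^3\setminus\{0\})$. For $\phi\in\mathcal D$ let $u_\phi=k(\cdot,t)*\phi$ be the solution of $\pd_tu+\Delta^2u=0$ with initial value $\phi$. It is smooth on $\HH$, and \eqref{ker} gives $\rho^i|\nabla^iu_\phi|\le C_i\min(\rho,\rho^{-1})$. Hence, for $0<r\le\frac12$,
\[
P_{\phi,r}:=\sum_{j\in\Z}u_\phi\circ\delta_r^j
\]
is a smooth solution of the same equation on $\HH\setminus\{0\}$. It is invariant under $\delta_r$, satisfies $|\nabla^iP_{\phi,r}|\le C_i\rho^{-i}$, and
\begin{equation}\label{close}
\rho^i|\nabla^i(P_{\phi,r}-u_\phi)|\le C_i(\phi)\,r^{1/2}\quad\text{on }\{r^{1/2}\le\rho\le r^{-1/2}\}.
\end{equation}
Fix $X_0=(x_0,1)$ with $\pd_1k(X_0)<0$. Write $y=X-X_0=(y_1,y')$, where $y'=(y_2,y_3,t-1)$, and put
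\[
q(X):=y_1^2+|y'|^{60},\qquad\alpha:=\tfrac12+\tfrac3{60}=\tfrac{11}{20}.
\]
The measure of $\{q\le s\}\subset\R^4$ is a constant multiple of $s^\alpha$.

\begin{lemma}\label{lem:P}
There exist $R>1$, $0<r<1/(8R^2)$, a function $P=P_{\phi,r}$, and an open Euclidean ball $\cU\subset\{\frac12<t<2\}$ centred at $X_0$ and contained in $\cA:=\{X\in\HH:R^{-1}\le\rho\le R\}$, such that:
\begin{itemize}
\item[(P1)] $|P|\le\frac12$ outside the sets $\delta_r^j\cA$, $j\in\Z$;
\item[(P2)] $\frac12q\le1-P\le2q$ and $|\nabla\Delta P-e_1|\le Cq^{1/2}$ in $\cU$, where $e_1=(1,0,0)$;
\item[(P3)] $|\{X\in\cA\setminus\cU:|P(X)-1|\le s\}|\le Cs$ for all $s>0$;
\item[(P4)] $C^{-1}\le-\pd_1k(X-\delta_r^jY)\le C$ for all $X,Y\in\cU$ and $j\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: the local shape.} Let $\Delta'=\pd_2^2+\pd_3^2$, and define polynomials in $y'$ by
\[
p_0=1-|y'|^{60},\quad p_1=0,\quad p_2=-2,\quad p_3=1,\quad p_{n+4}=-2\Delta'p_{n+2}-(\pd_t+(\Delta')^2)p_n.
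\]
The recursion lowers degrees, so it terminates. The polynomial $H=\sum_np_ny_1^n/n!$ solves $\pd_tH+\Delta^2H=0$, and near $X_0$
\[
H=1-q+O(|y_1|^3),\qquad\nabla\Delta H=e_1+O(|y_1|+|y'|^{57}).
\]
Let $Ju$ be the list of spatial derivatives of $u$ at $X_0$ of order at most $240$. If $u$ is a smooth solution with $Ju=JH$, then by the equation all space-time derivatives of $u-H$ of order at most $60$ vanish at $X_0$. Since $|y|^{60}\le Cq$ near $X_0$, the function $u$ satisfies (P2) on a ball whose radius depends only on a local $C^{61}$-bound for $u$.

\emph{Step 2: a single scale.} For $X\in\HH\setminus\{0,X_0\}$, the components of $\phi\mapsto Ju_\phi$ and the functional $\phi\mapsto u_\phi(X)$ are linearly independent on $\mathcal D$. Indeed, for $t>0$ they are represented by Schwartz functions, so a linear relation on $\R^3\setminus\{0\}$ holds on $\R^3$. Its Fourier transform reads $c\,e^{\mathrm i(x-x_0)\cdot\omega-(t-1)|\omega|^4}=p(\omega)$ with a polynomial $p$, which forces $c=0$ and $p=0$. For $t=0$ the last functional is a Dirac mass at $x\ne0$, which is independent of smooth functions.

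We may therefore choose $\phi^0\in\mathcal D$ with $Ju_{\phi^0}=JH$. Take $R$ with $|u_{\phi^0}|\le\frac14$ outside $\cA$. Take $\cU$ so small that $\pd_1k<0$ on $\overline\cU$, and that (P2) holds for every smooth solution $u$ with $Ju=JH$ and $\norm{u-u_{\phi^0}}_{C^{61}(\overline\cU)}\le1$.

By linear independence and compactness there are $\phi^1,\dots,\phi^n\in\mathcal D$ with $Ju_{\phi^i}=0$ such that the $u_{\phi^i}$ have no common zero in a neighbourhood of $\cA\setminus\cU$ in $\HH$. There the map $(X,s)\mapsto u_{\phi^0}(X)+\sum_is_iu_{\phi^i}(X)$ has non-zero derivative in $s\in\R^n$. We apply the parametric form of Sard's theorem, separately for $t>0$ and $t=0$. It shows that for almost every $s$ the solution $u^*$ with initial value $\phi^*=\phi^0+\sum_is_i\phi^i$ satisfies
\begin{equation}\label{regval}
|u^*-1|+|\nabla u^*|+|\pd_tu^*|>0\quad\text{on }\cA\setminus\cU.
\end{equation}
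Fix such an $s$, so small that $|u^*|\le\frac13$ outside $\cA$ and $\norm{u^*-u_{\phi^0}}_{C^{61}(\overline\cU)}\le\frac12$.

\emph{Step 3: all scales.} Let $W\subset\mathcal D$ be a finite-dimensional space on which $\phi\mapsto Ju_\phi$ is bijective. By \eqref{close}, for small $r$ there is $\psi_r\in W$ such that $P:=P_{\phi^*+\psi_r,r}$ satisfies $JP=JH$, and $\psi_r\to0$ as $r\to0$. Then $P-u^*$ tends to $0$ uniformly on $\{r^{1/2}\le\rho\le r^{-1/2}\}$, and with all derivatives on $\cA$. For small $r$ we obtain (P1), (P2) and (P4), and \eqref{regval} holds for $P$. The implicit function theorem and compactness then give (P3).
\end{proof}

\subsection{Two self-sustaining regimes}

From now on $P$ and $r$ are fixed, and $\delta=\delta_r$. For a vector field $F$ put $F_j:=r^{3j}(F\circ\delta^j)|_{\cA}$. Let $\cF$ be the Banach space of fields that vanish outside $\bigcup_j\delta^j\cA$ and have finite norm $\norm F_\cF:=\sup_j\norm{F_j}_{L^4(\cA)}$. The Duhamel solution of $\pd_tu+\Delta^2u=-\div F$ with zero initial value is
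\begin{equation}\label{SF}
\cS F(X):=-\int_\HH\nabla k(X-Y)\cdot F(Y)\,\mathrm dY=-\sum_{j\in\Z}r^{4j}\int_\cA\nabla k(X-\delta^jY)\cdot F_j(Y)\,\mathrm dY.
\end{equation}
The shell $\cA':=\{X\in\HH:2Rr\le\rho\le4R\}$ contains $\cA$ and is separated from the sets $\delta^j\cA$, $j\neq0$. Its dilates cover $\HH\setminus\{0\}$. By \eqref{ker},
\begin{equation}\label{far}
r^{4j}|\nabla^ik(X-\delta^jY)|\le C_ir^{4|j|}\qquad(X\in\cA',\ Y\in\cA,\ j\ne0,\ i\ge1).
\end{equation}
For the term $j=0$ we use two facts. First, $\nabla k\in L^{4/3}_{\rm loc}(\R^4)$. Second, the multiplier $|\omega|^2\omega\otimes\omega/(\mathrm i\tau+|\omega|^4)$ is bounded on $L^4(\R^4)$ by the Marcinkiewicz theorem. Together with \eqref{far} and scaling, they give
\begin{equation}\label{lin}
\norm{\cS F}_{L^\infty(\HH)}+\sup_j\norm{(\nabla\Delta\cS F)_j}_{L^4(\cA)}\le C\norm F_\cF.
\end{equation}

Let $\Lambda>0$ and $M\ge5$ be constants to be chosen. For small $a>0$ put
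\[
b:=a^{4/7},\qquad\gamma_*:=\Lambda a^{1-\alpha},\qquad\cB:=\{q\le2b\},\qquad I_1:=[-a,a],\qquad I_2:=[3a,Ma].
\]
Note that $a=o(b)$ and $b=o(a^\alpha)$ as $a\to0$. Choose
\[
\theta\in C_c^\infty\big((1+a,1+(M+1)a)\big),\qquad0\le\theta\le\gamma_*,\qquad\theta=\gamma_*\text{ on }[1+2a,1+Ma].
\]
We say that a measurable function $v$ on $\HH$ is \emph{of type} $i\in\{1,2\}$ if $|v|\le b$ on $\HH$, and $v$ takes values in $I_i$ on $\bigcup_j\delta^j\cB$.

\begin{lemma}\label{lem:two}
There are $\Lambda$ and $M$ such that the following holds for all small $a$. Let $v$ be of type $i$, and let $\gamma=\theta(P+v)$. Then there is a unique $F\in\cF$ with
\begin{equation}\label{F}
F=\gamma\nabla\Delta(P+\cS F).
\end{equation}
Moreover $\norm F_\cF\le1$, and $\cS F+e$ is of type $i$ for every measurable $e$ with $|e|\le a/2$.
\end{lemma}

\begin{proof}
The symbols $O$ and $o$ refer to $a\to0$ with $\Lambda$ and $M$ fixed. They are uniform in $v$, $j$ and $X$.

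\emph{Step 1: the support of $\gamma$.} Where $\gamma\ne0$ we have $|P-1|\le2b$. So $\gamma$ vanishes outside $\bigcup_j\delta^j\cA$, by (P1). Put
\[
\gamma_j=(\gamma\circ\delta^j)|_\cA,\qquad E_j=\{\gamma_j\ne0\}\cap\cU,\qquad E_j'=\{\gamma_j\ne0\}\setminus\cU.
\]
By (P3), $|E_j'|=O(b)$. On $E_j$, (P2) gives $\frac12q\le1-P<v\circ\delta^j-a$, whence $E_j\subset\cB$. For type $1$ the same inequality now shows that $E_j=\emptyset$. For type $2$ it gives the first part of
\begin{equation}\label{Ej}
E_j\subset\{q\le2Ma\},\qquad\gamma_j=\gamma_*\text{ on }\{q\le a/2\},
\end{equation}
and the second part follows from $0\le1-P\le2q$. In both cases $|E_j\cup E_j'|=O(a^\alpha)$.

\emph{Step 2: a global bound.} By \eqref{lin}, the map $F\mapsto\gamma\nabla\Delta\cS F$ has norm $O(\gamma_*)$ on $\cF$. Hence \eqref{F} is uniquely solvable, and
\begin{equation}\label{glob}
\norm F_\cF+\norm{\cS F}_{L^\infty(\HH)}=O(\gamma_*a^{\alpha/4})=O(a^{47/80})=o(b).
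\end{equation}

\emph{Step 3: the value near a maximum.} The hypotheses are invariant under $\delta$, so it remains to evaluate \eqref{SF} for $X\in\cB$. We split
\[
F_j=1_{E_j}\gamma_je_1+G_j+1_{E_j'}F_j,\qquad G_j:=1_{E_j}\gamma_j\big(\nabla\Delta P-e_1+(\nabla\Delta\cS F)_j\big).
\]
From (P2), \eqref{lin}, \eqref{Ej}, \eqref{glob} and $a^{1/2}=O(\gamma_*)$ we get $\norm{G_j}_{L^4(\cA)}=O(\gamma_*^2a^{\alpha/4})$. H\"older's inequality gives
\[
\norm{G_j}_{L^1(\cA)}=O(\gamma_*^2a^\alpha)=o(a),\qquad\norm{F_j}_{L^1(E_j')}=O\big(a\,(b/a^\alpha)^{3/4}\big)=o(a).
\]
By \eqref{far}, these two parts contribute $o(a)$ when summed over $j\ne0$. So does $1_{E_0'}F_0$, because $\cB$ stays at a positive distance from $\cA\setminus\cU$. For $j<0$ the set $\delta^jE_j$ lies in the future of $X$ and contributes nothing.

Next consider $E_0$. It lies in a slab $|y_1|=O(a^{1/2})$, and $\rho^{-s}$ is locally integrable on the hyperplane $\{x_1=0\}$ for $s<6$. Therefore
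\[
\int_{E_0}\rho(X-Y)^{-s}\,\mathrm dY=O(a^{1/2})\qquad(0\le s<6).
\]
The first coordinates of $X\in\cB$ and $Y\in E_0$ differ by $O(b^{1/2})$. Using \eqref{ker}, with $s=5$ and $s=16/3$ respectively, we obtain
\begin{align*}
\gamma_*\int_{E_0}|\pd_1k(X-Y)|\,\mathrm dY&=O(\gamma_*b^{1/2}a^{1/2})=O\big(a^{\frac9{20}+\frac27+\frac12}\big)=o(a),\\
\int_{E_0}|\nabla k(X-Y)||G_0(Y)|\,\mathrm dY&=O(\gamma_*^2a^{3/8})=O\big(a^{\frac9{10}+\frac38}\big)=o(a).
\end{align*}
Altogether,
\[
\cS F(X)=\sum_{j\ge1}r^{4j}\int_{E_j}\big(-\pd_1k(X-\delta^jY)\big)\gamma_j(Y)\,\mathrm dY+o(a).
\]
For type $1$ the sum is zero. For type $2$, by (P4), \eqref{Ej} and $\gamma_*a^\alpha=\Lambda a$, it lies between $c_3\Lambda a$ and $c_4\Lambda M^\alpha a$, where $c_3,c_4>0$ do not depend on $\Lambda$, $M$ or $a$. We choose $\Lambda=4/c_3$. Since $\alpha<1$, we can then choose $M$ with $c_4\Lambda M^\alpha\le M-1$. The sum now lies in $[4a,(M-1)a]$. In view of \eqref{glob}, the lemma follows.
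\end{proof}

\subsection{The full system}

We now prove Theorem \ref{thm:non}. After rescaling $t$ and $\mu$ and translating $x$, we may assume that $B=1$ and $0\in\Omega$. We may also assume $[s_0-\eps,s_0+\eps]\subset I$, so that $\Psi'$ is Lipschitz on this interval.

Fix an integer $N$ such that $\ell:=Rr^N$ satisfies $\{|x|\le3\ell\}\subset\Omega$. Take $\zeta\in C_c^\infty(\{|x|<3\ell\})$ with $0\le\zeta\le1$ and $\zeta=1$ for $|x|\le2\ell$. Since $|\nabla P|\le C|x|^{-1}$ and $d=3$, the functions $\zeta P(\cdot,t)$ are bounded in $H^1$. Choose $\eps_0>0$ with $\eps_0(1+\norm P_{L^\infty(\HH)}+\norm{\zeta P(\cdot,0)}_{H^1})\le\eps$, and define
\[
\vp_0:=s_0+\eps_0\zeta P(\cdot,0),\qquad m(s):=1+\theta\Big(\frac{s-s_0}{\eps_0}\Big).
\]
For small $a$ these functions have the stated properties.

Let $T_0\le\min(1,T,\ell^4)$, $Q=\Omega\times(0,T_0)$ and $Q'=\{|x|<2\ell\}\times(0,T_0)$. With a constant $C_*\ge1$ to be fixed in Step 1, let $\mathcal K_i$ consist of all $v\in L^2(Q)$ such that
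\[
|v|\le b\ \text{ a.e. in }Q,\qquad v\in I_i\ \text{ a.e. in }Q'\cap\bigcup_j\delta^j\cB,\qquad\norm v_{L^\infty(0,T_0;H^1)}\le C_*.
\]
The sets $\mathcal K_1$ and $\mathcal K_2$ are closed and convex, and for small $a$ they contain the constants $0$ and $3a$, respectively. For $v\in\mathcal K_i$ put $\vp_v:=s_0+\eps_0(\zeta P+v)$, so that $|\vp_v-s_0|\le\eps$. Let $\sigma_v$ solve the linear problem \eqref{w3} with $\vp=\vp_v$ and the given data, and put
\[
f_v:=A\Psi'(\vp_v)-\chi\sigma_v,\qquad S_v:=(\lambda_p\sigma_v-\lambda_a)h(\vp_v).
\]
We consider the linear problem
\begin{equation}\label{frozen}
\pd_t\widetilde\vp=\div\big(m(\vp_v)\nabla(-\Delta\widetilde\vp+f_v)\big)+S_v,\qquad\widetilde\vp(0)=\vp_0,
\end{equation}
in the space
\[
\mathcal E:=\{u\in L^\infty(0,T_0;H^1)\cap H^1(0,T_0;(H^1)^*):\Delta u\in L^2(0,T_0;H^1)\}.
\]
It has at most one solution there, as one sees by testing the equation for a difference $u$ with $1$ and $-\Delta u$. We construct the solution in two parts. The constants below do not depend on $a$, $T_0$ or $v$.

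\emph{Step 1: the leading part.} Extend $v|_{Q'}$ to $\HH$ by $0$ if $i=1$, and by $3a$ if $i=2$. After a change on a null set, the extension is of type $i$. Let $\gamma$ and $F$ be given by Lemma \ref{lem:two}, and put $U=P+\cS F$.

On the part of $Q$ where $2\ell\le|x|\le3\ell$ we have $2\ell\le\rho\le4\ell$. This region is separated from all the sets $\delta^j\cA$. There $|P|\le\frac12$ and $\gamma=0$, and the spatial derivatives of $U$ are bounded, by \eqref{ker} and \eqref{far}. Consequently $m(\vp_v)=1+1_{Q'}\gamma$ in $Q$, and \eqref{F} implies
\begin{equation}\label{lead}
\pd_t(\zeta U)+\div\big(m(\vp_v)\nabla\Delta(\zeta U)\big)=g_v,\qquad g_v:=\Delta^2(\zeta U)-\zeta\Delta^2U,\qquad|g_v|\le C.
\end{equation}

The field $F^{\rm in}:=1_{\{\rho\le\ell\}}F$ satisfies $\norm{F^{\rm in}}_{L^2(\HH)}^2\le C\sum_{j\ge N}r^j$. By the energy estimate on $\R^3$, the function $\cS F^{\rm in}$ is bounded in $C([0,1];H^1(\R^3))\cap L^2(0,1;H^3(\R^3))$ and vanishes at $t=0$. By \eqref{ker}, $\cS(F-F^{\rm in})$ and its spatial derivatives are $O(t)$ on $\{\rho\le4\ell\}$. Finally, $|\nabla^iP|\le C\rho^{-i}$ is square integrable on $Q$ for $i\le3$. Together with \eqref{lead}, these facts show that $\zeta U$ is bounded in $\mathcal E$ and has initial value $\zeta P(\cdot,0)$. They also give a constant $C_*$, which we now fix, such that
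\[
\norm{\zeta\cS F}_{L^\infty(0,T_0;H^1)}\le C_*-1.
\]

\emph{Step 2: the remainder.} The nutrient $\sigma_v$ is bounded in $L^4(0,T_0;H^1)$. For $\kappa=0$ this follows from \eqref{e2}. For $\kappa>0$, \eqref{e2} bounds $\sigma_v$ in $L^\infty(0,T_0;L^2)$. We then apply (R2) to $\sigma_v-\sigma_0$, with the Robin Laplacian acting on $(H^1)^*$ with domain $H^1$; the right-hand side is bounded in $L^\infty(0,T_0;(H^1)^*)$. It follows that
\[
\mathcal R_v:=\eps_0^{-1}\big(\div(m(\vp_v)\nabla f_v)+S_v\big)-g_v
\]
is bounded in $L^4(0,T_0;(H^1)^*)$.

The square of the Neumann Laplacian is self-adjoint and non-negative on $(H^1)^*$, with domain $\{u\in H^1:\Delta u\in H^1\}$. Since $|m-1|\le\gamma_*$ is small, (R2) and the contraction principle give a solution of
\[
\pd_te+\Delta^2e=\mathcal R_v-\div\big((m(\vp_v)-1)\nabla\Delta e\big),\qquad e(0)=0,
\]
for which $\pd_te$ and $\Delta^2e$ are bounded in $L^4(0,T_0;(H^1)^*)$.

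Let $V$ be the domain of $(1-\Delta)^{7/8}$ in $L^2$. Nash's estimate $\norm{\exp(t\Delta)}_{L^2\to L^\infty}\le Ct^{-3/4}$, valid for $t\le1$ on Lipschitz domains in $\R^3$, implies $V\subset H^1\cap L^\infty$. By the spectral theorem, $\norm{\exp(-t\Delta^2)}_{(H^1)^*\to V}\le Ct^{-11/16}$ for $t\le1$. Duhamel's formula and H\"older's inequality now yield
\[
\norm e_{L^\infty(Q)}+\norm e_{L^\infty(0,T_0;H^1)}\le CT_0^{1/16}.
\]
We fix a sufficiently small $a<1$, and then $T_0$ with $CT_0^{1/16}\le a/2$.

\emph{Step 3: the fixed point.} The function $\widetilde\vp=s_0+\eps_0(\zeta U+e)$ solves \eqref{frozen}. It equals $\vp_{\Phi(v)}$, where
\[
\Phi(v):=\zeta\cS F+e.
\]
By Lemma \ref{lem:two} and the two preceding steps, $\Phi$ maps $\mathcal K_i$ into itself. As $\widetilde\vp$ is bounded in $\mathcal E$, the range of $\Phi$ is relatively compact in $L^2(Q)$.

To check continuity, let $v_n\to v$ in $\mathcal K_i$. Along a subsequence, $m(\vp_{v_n})$ and $h(\vp_{v_n})$ converge boundedly a.e. By uniqueness for the linear nutrient equation, $\sigma_{v_n}\rightharpoonup\sigma_v$ and $f_{v_n}\rightharpoonup f_v$ in $L^2(0,T_0;H^1)$. So every weak limit of the functions $\widetilde\vp_n$ solves \eqref{frozen}, and uniqueness in $\mathcal E$ gives $\Phi(v_n)\to\Phi(v)$.

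Schauder's theorem provides fixed points $v_i\in\mathcal K_i$, $i=1,2$. With $\vp_i=\vp_{v_i}$, the quadruples $(\vp_i,-\Delta\vp_i+f_{v_i},\sigma_{v_i},\beta(\vp_i))$ are weak solutions on $[0,T_0]$ with the same data. For all large $j$ we have $\delta^j\cB\subset Q'$, and hence
\[
\vp_2-\vp_1\ge2\eps_0a\quad\text{a.e. in }\delta^j\cB.
\]
These sets have positive measure and shrink to $(0,0)$. If $I=\R$, we continue both solutions from time $T_0$ by Theorem \ref{thm:ex}. \qed

\section{Discussion}\label{sec:disc}

For singular potentials, global existence can fail. Take the logarithmic or double obstacle potential, $d\le4$, constant $m$ and $D$, $\kappa=1$, $\lambda_c=0$, and a Lipschitz $h$ with $h(s)=\frac12(1+s)$ on $[-1,1]$. Let $\vp_0=0$, and let $\sigma_0=\sigma_\infty$ be a constant with $\lambda_p\sigma_0-\lambda_a=2$. For $t<\log2$ the solution is $\vp=e^t-1$, $\sigma=\sigma_0$, and it is unique by Theorem \ref{thm:dep}. A weak solution on a longer interval would have $\mean\vp\in C^1$, with value $1$ and derivative $2$ at $t=\log2$. This contradicts $\vp\le1$.

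Non-uniqueness persists in higher dimensions. If $\chi=\lambda_p=0$, the equations for $\vp$ and $\mu$ do not involve $\sigma$. The solutions of Theorem \ref{thm:non} can then be extended to $\Omega\times(0,1)^{d-3}$ as functions of the first three coordinates, and the nutrient is recovered from its linear equation.

Some questions are not settled here. The mobility in Theorem \ref{thm:non} is constructed for the purpose and has a large derivative, and $\vp_0$ is discontinuous at one point. We do not decide uniqueness in three dimensions for a prescribed non-constant mobility, nor global uniqueness for smooth data. Also, as in \cite{GL}, our uniqueness theorem assumes that $D$ is constant.

\section{Conclusion}

Existence for \eqref{model} requires neither a growth condition on the potential nor weak coupling to the nutrient. The only obstruction to global existence is that one pure phase may fill the domain. Singular potentials and solution-dependent sources are compatible with uniqueness. A smooth, uniformly positive, variable mobility preserves uniqueness in dimensions one and two, and can destroy it from dimension three on.

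\end{document}
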